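\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{\bf Example}
\numberwithin{equation}{section}
\def\d{\delta}
\def\e{\epsilon}
\def\ra{\rightarrow}
\def\bC{{\mathbb C}}
\def\bG{{\mathbb G}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\hH{\widehat{H}}
\def\tT{\widetilde{T}}
\def\oG{\overline{G}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Alb}{Alb}

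\begin{document}
\title[Solution fields and Galois tori]{Arithmetic differential equations on $GL_n$:\\ solution fields and Galois tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove analogues of the torsor theorem and of the Galois correspondence of Picard--Vessiot theory for every solution of every linear arithmetic differential equation $\d u=\alpha u^{(p)}$. Over a finite extension of the base, the solution field is the function field of a canonical split torus, and its relatively algebraically closed $\d$-subfields are fields of invariants of subtori. Zariski closures of arbitrary sets of solutions are birationally toric fibrations over Serre--Tate canonical lifts. The proof also gives the birational structure of all periodic subvarieties of the complex endomorphisms $x\mapsto \e x^{(p)}$ of $\bP^N$, for primes $p\geq 5$.
\end{abstract}

\maketitle

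\section{Introduction, main definitions, and main results}

The Picard--Vessiot theory of a linear differential equation rests on two theorems \cite{Ko}. The first says that, over the algebraic closure of the base field, a solution generates the function field of a connected linear algebraic group. The second says that intermediate differential fields are fields of invariants of subgroups. In \cite{BD} Buium and Dupuy began an arithmetic version of this theory, in which the derivation becomes a Fermat quotient $\d$ and the equation becomes
\begin{equation}\label{linear}
\d u=\alpha\cdot u^{(p)}.
\end{equation}
They attached a group of $\d$-automorphisms to each solution and studied it for generic solutions. One purpose of such a theory is to describe the algebraic relations among solutions; cf.\ \cite[\S 3]{Bu}. For this purpose the group is too small. In the generic situation of \cite[Proposition 3.9]{BD} its Zariski closure has dimension $n$, while the solution has transcendence degree $n^2$. Here we prove analogues of both classical theorems for (\ref{linear}), with no genericity assumption. The role of the algebraic group is played by a torus.

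\subsection{Main definitions}
As in \cite{BD}, $p$ is an odd prime, $k$ is the algebraic closure of ${\mathbb F}_p$, $R=W(k)$, $K=R[1/p]$, $\phi$ is the Frobenius automorphism of $K$, and $\d a=(\phi(a)-a^p)/p$. We extend $\phi$ and the $p$-adic absolute value $|\ |$ to an algebraic closure $K^a$. The base change of a variety $V$ by $\phi$ is written $V^{\phi}$. A {\it $\d$-field} is a subfield $L\subset K$ with $\phi(L)\subset L$. For an invertible matrix $\e$ of size $N+1$ put
$$F=F_{\e}:\bP^N\ra \bP^N,\qquad F(x)=\e\cdot x^{(p)},$$
where $x^{(p)}$ is obtained by raising each entry to the power $p$.

Let $\e\in GL_{N+1}(R)$ with $\e\equiv 1$ mod $p$. A {\it solution} is a point $y\in \bP^N(K)$ such that
\begin{equation}\label{projective}
\phi(y)=F_{\e}(y).
\end{equation}
An {\it invariant variety} is a geometrically irreducible closed subvariety $V\subset \bP^N_K$ with $F_{\e}(V)=V^{\phi}$.

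\begin{example}\label{GL}
Equation (\ref{linear}) for $u\in GL_n(R)$ says that $\phi(u)=(1+p\alpha)u^{(p)}$. So $y=(1:u)\in \bP^{n^2}(K)$ solves (\ref{projective}) for the block diagonal matrix $\e=1\oplus(1+p\alpha)^{\oplus n}$. Finitely many solutions of possibly different equations (\ref{linear}) combine into one point $y$ in the same way.
\end{example}

\begin{example}\label{SL}
The equations of type $SL_n$ in \cite{BD} read $\phi(u)=\lambda(u)(1+p\alpha)u^{(p)}$ with $\lambda(u)$ a scalar. So the class of $u$ in $\bP^{n^2-1}(K)$ is a solution in the above sense.
\end{example}

If a $\d$-field $L$ contains the entries of $\e$, then $L(y)$ is a $\d$-field. So is the algebraic closure of $L$ in $L(y)$, which is finite over $L$. Accordingly we call $L$ a {\it base} for $y$ if it is a $\d$-field that contains the entries of $\e$ and is algebraically closed in $L(y)$. We then write $Z_{y/L}$ for the normalization of the smallest closed $L$-subvariety of $\bP^N$ containing $y$. Toric varieties are normal by definition, and $T[p]$ denotes the $p$-torsion of a torus $T$.

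\subsection{Main results}
The first result is the torsor theorem; cf.\ Propositions \ref{torsor} and \ref{inverse}.

\begin{theorem}\label{A}
Let $y$ be a solution, $L$ a base for $y$, and $r$ the transcendence degree of $L(y)/L$.

1) $Z=Z_{y/L}$ is a toric variety under a split torus $T=T_{y/L}$ of dimension $r$, and $F$ induces an isomorphism $Z/T[p]\simeq Z^{\phi}$.

2) In particular there are $t_1,\dots,t_r$, algebraically independent over $L$, with
$$L(y)=L(t_1,\dots,t_r),\qquad L(\phi(y))=L(t_1^p,\dots,t_r^p).$$

3) Every split projective toric variety occurs as $Z_{y/L}$ for some $y$ and $L$.
\end{theorem}

By 1) the toric boundary is the ramification divisor of $F:Z\ra Z^{\phi}$. So $T_{y/L}$ is canonical: it is the identity component of the group of automorphisms of $Z$ preserving this divisor. We call it the {\it Galois torus}. The name is justified by the next result; cf.\ Propositions \ref{correspondence} and \ref{compare}.

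\begin{theorem}\label{B}
Keep the notation above.

1) Let $L\subset E\subset L(y)$ be a $\d$-field which is algebraically closed in $L(y)$. Then $E=L(y)^{T'}$ for a unique subtorus $T'\subset T_{y/L}$, and $T_{y/E}=T'_E$. In particular $E$ is generated over $L$ by monomials in $t_1^{\pm1},\dots,t_r^{\pm1}$.

2) In Example \ref{GL}, let $\cO\subset R$ be a $\d$-subring containing the entries of $\alpha$, let $L_0$ be its fraction field, and let $L$ be the algebraic closure of $L_0$ in $L_0(u)$. Then a subgroup of finite index of the $\d$-Galois group $G_{u/\cO}$ of \cite{BD} lies in $T_{y/L}(L)$.
\end{theorem}

For infinite sets of solutions abelian varieties appear; cf.\ Propositions \ref{fibration}, \ref{canonical}, and \ref{theta}.

\begin{theorem}\label{C}
Let $V$ be an irreducible component of the Zariski closure in $\bP^N_K$ of any set of solutions of (\ref{projective}).

1) Over $K^a$, the variety $V$ is birational to $A\times \bP^s$, where $A$ is the canonical lift of an ordinary abelian variety over $k$. More precisely, the normalized generic fiber of the Albanese map $V\dashrightarrow A$ is a split toric variety.

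2) The product of any canonical lift with any projective toric variety occurs as such a $V$, for suitable $N$ and $\e$.
\end{theorem}

For $p\geq 5$ the geometric part of the proof needs no hypothesis on $\e$; cf.\ Propositions \ref{toric} and \ref{fibration}.

\begin{theorem}\label{D}
Let $p\geq 5$ be prime, let $\e\in GL_{N+1}(\bC)$, and let $V\subset \bP^N_{\bC}$ be an irreducible subvariety which is periodic under $F_{\e}$. Then $V$ is birational to $A\times \bP^s$ for an abelian variety $A$. If $A=0$, the normalization of $V$ is toric.
\end{theorem}

We add some remarks on the scope of these results and on earlier work.

\begin{remark}
In general the action of $T_{y/L}$ does not commute with $\d$. Its link with the equation is that $T_{y/L}[p]$ is the Galois group scheme of $L(y)/L(\phi(y))$. Thus not every subtorus need occur in Theorem \ref{B}. The equations of type $SO(q)$ in \cite{BD} are not treated here.
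\end{remark}

\begin{remark}
Invariant subvarieties of products of one-variable maps were classified by Medvedev and Scanlon \cite{MSc} and by Pakovich \cite{Pa}. The maps $F_{\e}$, called minimally critical by Ingram \cite{In}, are in general not such products. For lifts of Frobenius, Xie \cite{Xi} shows that subvarieties with a dense set of periodic points are periodic. The theorems above say what these subvarieties are in the case of $F_{\e}$.

The closest geometric result is that of Jiang and Luo \cite{JL}: a {\it smooth} projective variety with an int-amplified Galois endomorphism is a toric fibration over an \'etale quotient of an abelian variety. They also point out that their toric conclusion fails for singular varieties. Our varieties have a priori arbitrary singularities, they are mapped to a conjugate rather than to themselves, and all finite quotients have to be excluded. For related results on smooth varieties in characteristic $p$ see \cite{MSr,ES,Ac}.
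\end{remark}

\begin{remark}
Several ideas are borrowed. Proving that a variety is toric by a Kunz type theorem for its Cox ring is due to Achinger \cite{Ac}. Reflection groups on Cox rings, and covers as in Lemma \ref{cartesian}, are used in the smooth case in \cite{JL}. Step 3 of Proposition \ref{cox} is Chevalley's argument in the form of \cite{Sm}, and Step 5 is a case of a theorem in \cite{AIM}. Proposition \ref{periodic} is modeled on the uniqueness of canonical lifts in \cite[Appendix]{MSr}.
\end{remark}

Section 2 shows that the normalization of an invariant variety is isomorphic to one of its Frobenius conjugates. This produces a closed chain of Galois covers, and such chains are studied in section 3. Theorems \ref{C} and \ref{D} are proved in section 4, and Theorems \ref{A} and \ref{B} in section 5. All statements are trivial in dimension $0$, so we assume that the dimension $r$ is positive.

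\section{Invariant varieties and their integral models}

\begin{lemma}\label{kummer}
Over an algebraically closed field of characteristic zero, let $\e$ be any invertible matrix and $V\subset \bP^N$ an irreducible subvariety of dimension $r$. Then $F$ induces a Galois cover between the normalizations of $V$ and $F(V)$. Its group $H$ is a subquotient of the diagonal group $\mu_p^{N+1}$, and $\#H\cdot\deg F(V)=p^r\deg V$.
\end{lemma}

{\it Proof}. The map $F$ is the quotient by $\mu_p^{N+1}$ followed by an automorphism. So $H$ is the stabilizer of $V$ modulo the elements acting trivially on $V$. The equality is the projection formula. \qed

\medskip

If $V$ and $\e$ are defined over a subfield, the absolute Galois group of that subfield therefore acts on $H$ by the mod $p$ cyclotomic character $\omega$.

In the rest of this section $V$ is an invariant variety of dimension $r$ and $Z$ is its normalization, so $\#H=p^r$. Let $C$ be the homogeneous coordinate ring of the closure of $V$ in $\bP^N_R$, and let $S$ be the normalization of $C$. Then $S$ is finite over $C$, and $X=\Proj S$ has generic fiber $Z$. Setting $\phi(x)=\e x^{(p)}$ extends $\phi$ from $R$ to a finite injective endomorphism of $C$, and hence of $S$.

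\begin{lemma}\label{reduced}
The ring $S/pS$ is reduced, and $\phi(s)\equiv s^p$ mod $p$ for all $s\in S$. The solutions lying on $V$ are Zariski dense in $V$.
\end{lemma}

{\it Proof}. Let $R^a$ be the valuation ring of $K^a$. For an $R$-algebra map $z:S\ra R^a$ put $\Theta(z)=\phi^{-1}\circ z\circ\phi$. The same formula defines a map $\overline{\Theta}$ on $k$-points. It is surjective because $\phi$ is finite and injective. It preserves each fiber of $\Spec S/pS\ra \Spec C/pC$ because $\e\equiv 1$. So it permutes each of these finite fibers.

The map $x\mapsto \phi^{-1}(\e x^{(p)})$ has a unique fixed point $\xi\in R^{N+1}$ in the residue class of $z(x)$. It takes a point at distance $\rho<1$ from $\xi$ to one at distance at most $\max(|p|\rho,\rho^p)$. Hence $\Theta^j(z)(x)\ra\xi$, and $\xi$ is an $R$-point of $C$.

Choose $0\neq c\in C$ with $cS\subset C$. The closure in $\Spec C$ of the zero set of $c$ in $\Spec C[1/p]$ has special fiber of dimension at most $r$, while $S/pS$ has pure dimension $r+1$. Let $\bar z$ be a general $k$-point of any component of $\Spec S/pS$, and lift it to a point $z$ as above by flatness. Then $c(\xi)\neq 0$. So $\Theta^j(z)$ converges to the $R$-point $z_{\infty}:s\mapsto (cs)(\xi)/c(\xi)$, which is fixed by $\Theta$. For large $j$ we get $\overline{\Theta}^j(\bar z)=\bar z_{\infty}=\overline{\Theta}^j(\bar z_{\infty})$, hence $\bar z=\bar z_{\infty}$.

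Thus $\bar z$ lifts to an $R$-point. Since $S$ is normal, it is regular at $\bar z$, and it follows that $S/pS$ is smooth at $\bar z$. So $S/pS$ is generically reduced. It has no embedded primes, so it is reduced. The equality $\overline{\Theta}(\bar z)=\bar z$ on a dense set gives $\phi(s)\equiv s^p$. Finally, the points $\xi$ give solutions, and their reductions are dense in a set of dimension $r+1$. So they are dense in the cone over $V$. \qed

\medskip

Conversely, an irreducible $K$-variety with a dense set of solutions is clearly invariant. So the varieties in Theorem \ref{C} are exactly the invariant varieties.

Let $Q$ be the fraction field of $S$. It has degree p$^{r+1}$ over $\phi(Q)=K(x_0^p,\dots,x_N^p)$. Let $\Xi\subset Q^{\times}/\phi(Q)^{\times}$ be the subgroup generated by the nonzero $x_j$. Kummer theory, applied after adjoining $\mu_p$, gives a grading $Q=\bigoplus_{\lambda\in\Xi}Q_{\lambda}$ by one dimensional $\phi(Q)$-spaces.

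\begin{lemma}\label{graded}
The ring $S$ is $\Xi$-graded, with neutral component $\phi(S)$. If $s_1,\dots,s_l$ generate $S$ over $R$ and are homogeneous for both the degree and $\Xi$, then $\phi(S)=R[s_1^p,\dots,s_l^p]$.
\end{lemma}

{\it Proof}. The ring $S[1/p]$ is graded, since the Kummer group acts on $S\otimes_R K^a$. By normality it remains to see that the projections $\pi_{\lambda}:Q\ra Q_{\lambda}$ preserve $S_{\eta}$ for each minimal prime $\eta$ over $p$.

By Lemma \ref{reduced}, $S_{\eta}$ is a discrete valuation ring with uniformizer $p$, essentially smooth over $R$, and finite over $\phi(S_{\eta})$. The different of this extension is generated by the Jacobian of $\phi$ in \'etale coordinates. This Jacobian is divisible by $p^{r+1}$ because $\phi$ lifts Frobenius. Hence the projection $\pi_0=p^{-r-1}{\rm Tr}_{Q/\phi(Q)}$ to the neutral component preserves $S_{\eta}$. Each $Q_{\lambda}$ contains a unit $w$ of $S_{\eta}$, and $\pi_{\lambda}(s)=w\pi_0(s/w)$. So $S$ is graded, and $S\cap\phi(Q)=\phi(S)$ by normality.

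The elements $\phi^{-1}(s_i^p)\in S$ are congruent to $s_i$ mod $p$. They generate $S$ by Nakayama's lemma in each degree. \qed

\begin{proposition}\label{periodic}
For some $m\geq 1$ the graded $R$-algebras $S$ and $S'=S\otimes_{R,\phi^m}R$ are isomorphic.
\end{proposition}

{\it Proof}. The algebra $S/pS$, with its two gradings, is defined over a finite field. So for some $m$ there is a bigraded $k$-isomorphism $S/pS\simeq S'/pS'$. The ring $S'$ is attached to the invariant variety $V^{\phi^m}$, so the lemmas above apply to it.

Suppose $\iota:S/p^j\ra S'/p^j$ is a bigraded $R$-isomorphism, with $j\geq 1$. Lift $\iota(s_i)$ to bihomogeneous elements $s_i'$; they generate $S'$. Choose $g\in S$, not a zero divisor mod $p$, such that $S[1/g]/p$ is smooth, and lift $\iota(g)$ to $g'$. By smoothness $\iota$ lifts to an isomorphism
$$\tilde{\iota}:S[1/g]/p^{j+1}\ra S'[1/g']/p^{j+1}.$$
As $\tilde{\iota}(s_i)\equiv s_i'$ mod $p^j$, we have $\tilde{\iota}(s_i^p)=s_i'^p$. By Lemma \ref{graded}, $\tilde{\iota}$ restricts to an isomorphism between the subrings $\phi(S)/p^{j+1}$ and $\phi(S')/p^{j+1}$. Conjugating by $\phi$ gives an $R$-isomorphism $S/p^{j+1}\simeq S'/p^{j+1}$ which preserves degrees and agrees with $\iota$ mod $p$.

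The two resulting $\Xi$-gradings of $S'/p^{j+1}$ are actions of a diagonalizable group scheme which agree mod $p$. Such actions are conjugate by a degree preserving automorphism, because diagonalizable groups have vanishing first cohomology \cite[Exp.\ IX, \S 3]{SGA}. So there is a bigraded isomorphism mod $p^{j+1}$.

By induction, the finite type $R$-scheme of graded isomorphisms $S\ra S'$ has a point modulo every power of $p$. By Greenberg's theorem \cite{Gr} it has an $R$-point. \qed

\medskip

We obtain a closed chain of Galois covers, compatible with the hyperplane bundles,
\begin{equation}\label{chain}
Z\ra Z^{\phi}\ra\dots\ra Z^{\phi^m}\simeq Z.
\end{equation}
Let $f$ be the composite and $q=p^m$. By a {\it $1$-form} on a projective variety we always mean a regular $1$-form on a resolution.

\begin{lemma}\label{norm}
1) The space of $1$-forms on $Z$ has a $p$-adic norm such that $\|F^*\theta^{\phi}\|\leq |p|\cdot\|\theta\|$ for all $\theta$.

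2) Let $W\ra Z_{K^a}$ be finite and surjective, and suppose $f^j$ lifts to $W$. Then the eigenvalues $\lambda$ of the lift on $1$-forms of $W$ satisfy $|\lambda|\leq |q^j|$.
\end{lemma}

{\it Proof}. Finitely many absolute values $w$ of $K^a(W)$ extend that of $K^a$ and lie over a generic point $\eta$ of the special fiber of $X$. For such a $w$ write $\theta=\sum a_ie_i$, with $(e_i)$ a basis of $\Omega_{X/R,\eta}$. Put $\|\theta\|=\max_{w,i}|a_i|_w$. By Lemma \ref{reduced}, $F:X\ra X^{\phi}$ lifts the relative Frobenius, so its differential is divisible by $p$. The isomorphism in (\ref{chain}) extends to the integral models. Both assertions follow. \qed

\section{Cycles of Galois covers}

In this section varieties are normal and projective over $\bC$. A cover is a finite surjective morphism. It is {\it quasi-\'etale} if it is \'etale in codimension one. We write $\Alb(Z)$ for the Albanese variety of a resolution of $Z$, and $g(Z)$ for its dimension. We shall use the following known results.

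\begin{enumerate}
\item[(F1)] Suppose $Z$ has an endomorphism $f$ with $f^*\cL\simeq\cL^q$, where $\cL$ is ample and $q>1$. Then some quasi-\'etale cover of $Z$ has a dominant Albanese map with irreducible, rationally connected general fibers. (Combine \cite[Theorem 1.1]{NZ} with \cite[Theorem 1.21]{GKP}.)

\item[(F2)] A finite group acting faithfully on a rationally connected variety of dimension $r$ has an abelian subgroup of index at most a constant $J(r)$ \cite{PS,Bi}.

\item[(F3)] Let $S$ be a normal finitely generated $\bC$-domain. Its multiplier ideal ${\mathcal J}(S)\neq 0$, in the sense of de Fernex and Hacon, is the sum of the images of all $S$-linear maps $\pi_*\omega_W\ra S$, for all regular alterations $\pi:W\ra\Spec S$ \cite[Theorem 1.1]{Mc}. If ${\mathcal J}(S)=S$, then $\Spec S$ is klt for some boundary. In that case $\bigoplus_{a\in\bZ^l}H^0(\Spec S,\cO(\sum a_iD_i))$ is finitely generated for any Weil divisors $D_1,\dots,D_l$ \cite[Corollaries 1.4.3 and 1.3.2]{BCHM}.
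\end{enumerate}

\begin{definition}
A {\it cycle} is a family of Galois covers $F_i:Z_i\ra Z_{i+1}$, $i\in\bZ/m\bZ$, of varieties of dimension $r$, together with ample line bundles $\cL_i$ such that $F_i^*\cL_{i+1}\simeq\cL_i^p$. We write $H_i$ for the group of $F_i$, and put $q=p^m$ and $f=F_{m-1}\circ\dots\circ F_0$. Thus $\prod\#H_i=q^r$. We may always replace $m$ by a multiple.
\end{definition}

\begin{lemma}\label{cartesian}
Let $(Z_i)$ be a cycle and $W\ra Z_0$ a quasi-\'etale cover. After replacing $m$ by a multiple, there is a cycle $(Z_i')$ over $(Z_i)$ with the following properties.

1) The $Z_i'\ra Z_i$ are quasi-\'etale and Galois, all with the same group $\Gamma$.

2) $Z_i'\ra Z_{i+1}'$ is $\Gamma$-equivariant and has group $H_i$, whose action commutes with $\Gamma$.

3) There is a cover $Z_0'\ra W$.
\end{lemma}

{\it Proof}. We may assume $W\ra Z_0$ is Galois, with group $\Gamma'$. The normalized pullbacks of $W$ by the iterates of $f$ are quasi-\'etale $\Gamma'$-covers of $Z_0$, possibly disconnected. There are finitely many such covers, since $\pi_1(Z_{0,{\rm reg}})$ is finitely generated. So one of them, $W'$, is isomorphic to its own pullback by an iterate of $f$. This iterate lifts to $W'$, commutes with $\Gamma'$, and permutes the components. A further iterate fixes a component $Z'$. Let $\Gamma$ be the stabilizer of $Z'$. Define the $Z'_i$ by pulling $Z'$ back, one step at a time, along the chain that composes to this iterate. They are connected because the last pullback is $Z'$ again. \qed

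\begin{lemma}\label{rc}
Let $(Z_i)$ be a cycle such that $g(W)=g(Z_0)$ for every quasi-\'etale cover $W$ of $Z_0$. Then the Albanese map of each such $W$ is dominant, with irreducible, rationally connected general fibers.
\end{lemma}

{\it Proof}. By Lemma \ref{cartesian} and (F1), there is a quasi-\'etale cover $W'$ of $Z_0$ which has this property and which covers $W$. The map $\Alb(W')\ra\Alb(W)$ is surjective, hence an isogeny. The algebraic closure of $\bC(\Alb W)$ in $\bC(W)$ lies in $\bC(\Alb W')$, so it is the function field of an intermediate abelian variety. By the universal property it equals $\bC(\Alb W)$. So the general Albanese fiber of $W$ is irreducible, and it is dominated by an Albanese fiber of $W'$. \qed

\begin{proposition}\label{universal}
Let $(Z_i)$ be a cycle such that $g(W)=0$ for every quasi-\'etale cover $W$ of $Z_0$. Then each $Z_i$ has a maximal quasi-\'etale cover $Y_i$. The maps $Y_i\ra Z_{i+1}$ are Galois, and the $F_i$ lift to a cycle $(Y_i)$.
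\end{proposition}

{\it Proof}. The hypothesis holds for every $Z_i$, as one sees by pulling covers back to $Z_0$. Let $\Pi$ be the \'etale fundamental group of $Z_{i,{\rm reg}}$. Let $\Pi_0$ be the intersection of its open subgroups of index at most $J(r)$. It is open because $\Pi$ is finitely generated. It is abelian by Lemma \ref{rc} and (F2). If $W$ is the corresponding cover, Kummer theory identifies the dual of $\Pi_0$ with the torsion of $\Cl(W)$. As $g(W)=0$, the group $\Cl(W)$ is finitely generated. So $\Pi$ is finite and $Y_i$ exists.

Every automorphism of $Z_i$ lifts to $Y_i$, so $Y_i\ra Z_{i+1}$ is Galois. This map factors through $Y_{i+1}$, because the pullback of $Y_{i+1}$ to $Y_i$ splits. \qed

\begin{proposition}\label{cox}
Let $(Y_i)$ be a cycle with $g(Y_i)=0$, in which no $Y_i$ has a nontrivial quasi-\'etale cover. Then each $Y_i$ is toric. If all ramification indices of all the $F_i$ divide $p$, the torus $T_i$ of $Y_i$ can be chosen so that $H_i=T_i[p]$.
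\end{proposition}

{\it Proof}. The groups $\Lambda_i=\Cl(Y_i)$ are finitely generated and torsion free. Let $\cR_i=\bigoplus_{M\in\Lambda_i}H^0(Y_i,M)$ be the Cox ring \cite{ADHL}, not yet known to be finitely generated. It is a factorial domain, and its homogeneous primes correspond to the prime divisors of $Y_i$. Setting $\deg M=M\cdot\cL_i^{r-1}$ gives it a nonnegative grading with $\bC$ in degree $0$.

\smallskip

{\it Step 1: the group.} Fix $i$, drop it from the notation, and use a prime for the index $i+1$. Each $F^*:\Lambda'\ra\Lambda$ is injective, so going around the cycle we see that it has finite cokernel. Since $H$ fixes its image, $H$ acts trivially on $\Lambda$.

As the class groups are free, $F^*$ lifts to a graded embedding $\psi_i:\cR'\ra\cR$, unique up to $\Hom(\Lambda',\bC^{\times})$. Likewise each $h\in H$ lifts to a graded automorphism of $\cR$, unique up to $\Hom(\Lambda,\bC^{\times})$. Characters of $\Lambda'$ extend to $\Lambda$, so the lift can be chosen to fix $B=\psi_i(\cR')$ pointwise. Such lifts form a finite group $\hH$, a central extension of $H$ by $\Hom(\Lambda/F^*\Lambda',\bC^{\times})$. A homogeneous invariant has its degree in $F^*\Lambda'$ and descends to $Y'=Y/H$. Therefore $\cR^{\hH}=B$.

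\smallskip

{\it Step 2: reflections.} Let $t$ be a homogeneous prime, $D$ its divisor, and $e$ the ramification index of $F$ along $D$. Let $I_t\subset\hH$ consist of the elements $s$ with $(s-1)\cR\subset t\cR$. We call such elements reflections. Every class is a difference of effective divisors not containing $D$, so the degrees occurring in $\cR/t\cR$ generate $\Lambda$. In the same way the degrees occurring in the image of $B$ generate $F^*\Lambda'$.

Suppose $h\in H$ fixes $D$ pointwise. A lift of $h$ to $\hH$ acts trivially on the field $\bC(D)$ of fractions of degree zero of $\cR/t\cR$. Having finite order, it acts on $\cR/t\cR$ through a character of $\Lambda$, trivial on $F^*\Lambda'$. So exactly one lift of $h$ lies in $I_t$. Thus $I_t$ is isomorphic to the inertia group of $D$, which is cyclic of order $e$. A uniformizer at $D$ is $t$ times a homogeneous fraction prime to $t$. Hence $I_t$ acts on $t$ by a faithful character.

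We claim that the $I_t$ generate $\hH$. The inertia groups generate $H$, because $Y'$ has no nontrivial quasi-\'etale cover. So the quotient of $\hH$ by the subgroup generated by the $I_t$ is abelian. Suppose it has a nontrivial character $\chi$. Choose a homogeneous $\chi$-eigenvector $v\in\cR$ of least degree, and a prime factor $t$ of $v$. Since $I_t$ fixes $v$, the multiplicity of $t$ in $v$ is divisible by $e$. The divisor of $v$ is $H$-invariant, so it contains $F^*(F(D))$. Thus $v$ is divisible by an element of $B$ of positive degree, which contradicts minimality.

\smallskip

{\it Step 3: freeness.} For $s\in I_t$ the operator $t^{-1}(s-1)$ on $\cR$ is $B$-linear and lowers degrees. So it kills any element of least degree in $\Tor_1^B(\cR,\bC)$. Such an element is then fixed by all reflections, hence by $\hH$. But the invariant part of this module is $\Tor_1^B(B,\bC)=0$. So $\Tor_1^B(\cR,\bC)=0$, and $\cR$ is a free graded $B$-module, of rank $\#\hH$.

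From now on let $\cR=\cR_0$, let $\cR_+$ be its ideal of elements of positive degree, and let $\psi:\cR\ra\cR$ be the composite of the $\psi_i$. Then $\psi$ multiplies degrees by $q$, and $\cR$ is free over $\psi(\cR)$ of rank $\prod\#\hH_i$.

\smallskip

{\it Step 4: finite generation.} The section ring $S=\bigoplus_aH^0(Y_0,\cL_0^a)\subset\cR$ is normal and finitely generated, and $\psi$ restricts to a finite injective endomorphism of it. Let $\pi:\cR\ra S$ be the graded projection, which is $S$-linear.

The ideal ${\mathcal J}(S)$ is stable under automorphisms, so it contains a homogeneous element $c\neq0$. If $q^j>\deg c$, then $c\notin\psi^j(\cR_+)\cR$, so $c$ belongs to a basis of $\cR$ over $\psi^j(\cR)$. Hence there is a $\psi^j(\cR)$-linear map $\rho:\cR\ra\psi^j(\cR)$ with $\rho(c)=1$. Then $\pi\circ\psi^{-j}\circ\rho$ is an $S$-linear map $\psi^j_*S\ra S$ sending $c$ to $1$. A regular alteration of $\Spec S$ followed by $\Spec\psi^j$ is again a regular alteration. So by (F3) this map sends ${\mathcal J}(S)$ into itself, and ${\mathcal J}(S)=S$.

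Apply the last part of (F3) to the cones over divisors forming a basis of $\Lambda_0$. The resulting algebra is $\cR[z,z^{-1}]$, so $\cR$ is finitely generated.

\smallskip

{\it Step 5: regularity.} Let $P_{\bullet}$ be the minimal graded free resolution of $\bC$ over $\cR$. By freeness, its base change along $\psi^j$ is again a free resolution, and the entries of its matrices have degree at least $q^j$. Let $\overline{\cR}$ be the quotient of $\cR$ by a maximal homogeneous regular sequence, of length $l$. It contains a homogeneous element $v\neq0$ killed by $\cR_+$. Since $\overline{\cR}$ has projective dimension $l$, the complex $\psi^{j*}P_{\bullet}\otimes\overline{\cR}$ is exact in position $l+1$. If $P_{l+1}\neq0$, then $v$ times a basis vector is a cycle, hence a boundary, so $\deg v\geq q^j$. This is false for large $j$.

So $P_{l+1}=0$, and $\cR=\bC[t_1,\dots,t_{\nu}]$ is a polynomial ring in $\Lambda_0$-homogeneous variables, with $\nu=r+{\rm rank}\,\Lambda_0$. Hence $Y_0=\Proj S$ is toric, with torus $\bG_m^{\nu}/\Hom(\Lambda_0,\bG_m)$. The same holds for every $Y_i$, with the same $\nu$.

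\smallskip

{\it Step 6: the action.} If $h(z)$ is the Hilbert series of $\cR$, then
$$\prod\#\hH_i=\lim_{z\ra1}h(z)/h(z^q)=q^{\nu}.$$
So each $\hH_i$ has odd order. It acts faithfully on $\cR_{i,+}/\cR_{i,+}^2$, and for a reflection $s$ the operator $s-1$ has rank at most one on this space. The group generated by two reflections therefore acts as the sum of a trivial representation and one of dimension at most two. A group of odd order has no irreducible representation of dimension two, so any two reflections commute.

Thus $\hH_i$ is abelian, and we may take the variables $t_j$ of $\cR_i$ to be eigenvectors. If an element of $I_t$ moves $t_j$, then $t$ divides $t_j$. Hence $\hH_i=\prod_jI_{t_j}$. Under the assumption on ramification each factor has order at most $p$, and the displayed equality forces $\hH_i=\mu_p^{\nu}$. The image of this group in $T_i=\bG_m^{\nu}/\Hom(\Lambda_i,\bG_m)$ is $T_i[p]$. \qed

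\section{Structure of invariant varieties}

Fix an isomorphism of fields $K^a\simeq\bC$. In this section $Z$ is the normalization of a variety $V\subset\bP^N$ of dimension $r$ which is of one of two kinds:

(a) an invariant variety;

(b) an irreducible periodic subvariety of $F_{\e}$, with $\e\in GL_{N+1}(\bC)$ and $p\geq5$.

\noindent By Lemma \ref{kummer} and (\ref{chain}), $Z$ is the term $Z_0$ of a cycle whose groups $H_i$ are elementary abelian $p$-groups. We put $H=H_0$.

We recall two results of Minkowski \cite{Se}. A finite subgroup of $GL_n(\bZ)$ injects into $GL_n({\mathbb F}_p)$. A finite $p$-subgroup of $GL_n(\bQ)$ has order at most $p^{np/(p-1)^2}$.

\begin{proposition}\label{irregularity}
Every quasi-\'etale cover $W$ of $Z$ satisfies $g(W)=g(Z)$.
\end{proposition}

{\it Proof}. Take $(Z_i')$ and $\Gamma$ as in Lemma \ref{cartesian}, and put $A_i=\Alb(Z_i')$. The $1$-forms on $Z$ are the $\Gamma$-invariant $1$-forms on $Z_0'$, and $g(Z)\leq g(W)\leq g(Z'_0)$. So it is enough to show that $\Gamma$ acts on $A_0$ by translations.

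The $Z_i'$ cover one another, so the $A_i$ have the same dimension. Hence $H_i$ acts trivially on $1$-forms. It therefore acts on $A_i$ by translations, and $A_{i+1}=A_i/H_i$. So the kernel of the isogeny $A_i\ra A_{i+1}$ is killed by $p$, and it is fixed by the linear parts of the elements of $\Gamma$. Also $f^*$ multiplies the positive definite form $\sqrt{-1}\int\theta\wedge\bar{\theta}\wedge c_1(\cL_0)^{r-1}$ by $q$. So the eigenvalues of $f$ on $1$-forms have complex absolute value $\sqrt q$.

Suppose some linear part $\gamma$ has prime order $\ell$. The abelian varieties $B_i=(\gamma-1)A_i$ have the same dimension $b>0$, and $\gamma-1$ has degree $\ell^{2b/(\ell-1)}$ on $B_i$. The kernel of $B_i\ra B_{i+1}$ is a $p$-group contained in $\ker(\gamma-1)$. The product of the orders of these $m$ kernels is $\deg(f|B_0)=p^{mb}$. It follows that $\ell=p$ and $2/(p-1)\geq1$.

So $p=3$, we are in case (a), and each kernel is all of $\ker(\gamma-1)|B_i$. Then $f|B_0$ is $(\gamma-1)^m$ times an automorphism commuting with $\gamma$. As $(\gamma-1)^2=-3\gamma$ on $B_0$, the map $f^2|B_0$ is $q$ times an automorphism. So the eigenvalues of $f|B_0$ have $p$-adic absolute value $|q|^{1/2}$. This contradicts Lemma \ref{norm}. \qed

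\begin{proposition}\label{toric}
If $g(Z)=0$, then over $\bC$ the variety $Z$ is toric under a torus $T$ with $H=T[p]$.
\end{proposition}

{\it Proof}. By Propositions \ref{irregularity} and \ref{universal} we have maximal quasi-\'etale covers $Y_i\ra Z_i$, with groups $\Gamma_i$. The ramification indices of $Y_i\ra Y_{i+1}$ are those of $F_i$, so they divide $p$. By Proposition \ref{cox}, $Y_0$ is toric under a torus $\tT$ with $Y_1=Y_0/\tT[p]$. The group $G=\Gal(Y_0/Z_1)$ fits in exact sequences
\begin{equation}\label{two}
1\ra\Gamma_0\ra G\ra H\ra1,\qquad 1\ra\tT[p]\ra G\ra\Gamma_1\ra1.
\end{equation}
It preserves the ramification divisor of $Y_0\ra Z_1$, which is the toric boundary. So $G$ normalizes $\tT$, and $\oG=G/(G\cap\tT)$ acts faithfully on cocharacters. Put
$$T=\tT/(\Gamma_0\cap\tT),\qquad H_T=(G\cap\tT)/(\Gamma_0\cap\tT)\subset H.$$
Since $H$ is abelian, $[G,G\cap\tT]\subset\Gamma_0\cap\tT$. Therefore
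\begin{equation}\label{fixed}
H_T\subset T[p]^{\oG},\qquad\text{and $H/H_T$ is a quotient of $\oG$.}
\end{equation}
It suffices to prove that $H=H_T$ and $\#H=p^r$. Indeed, then $H=T[p]$ and $\oG$ acts trivially on $T[p]$, so $\oG=1$ by Minkowski. Hence $\Gamma_0\subset\tT$, and $Z=Y_0/\Gamma_0$ is toric under $T$.

\smallskip

{\it The case $p\geq5$.} Let $X_*$ be the cocharacter lattice of $T$, let $P$ be a Sylow $p$-subgroup of $\oG$, and let $n$ be the rank of $X_*/X_*^P$. The traces of the elements of $P$ on this quotient add up to zero. So some $\gamma\in P$ has trace at most $0$, and then $X_*/X_*^{\gamma}$ has rank $n'\geq n/2$.

The characteristic polynomial of $\gamma$ on $X_*/X_*^{\gamma}$ is a product of at most $n'/(p-1)$ cyclotomic polynomials, each with value $p$ at $1$. So the $\gamma$-coinvariants of $X_*/pX_*$, and hence also the $\gamma$-invariants, have dimension at most $r-n'+n'/(p-1)$. By (\ref{fixed}) and Minkowski's bound for $\#P$,
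$$\log_p\#H\leq r-\frac{n(p-2)}{2(p-1)}+\frac{np}{(p-1)^2}.$$
For $p\geq5$ the right side is less than $r$ unless $n=0$. So $\#H\leq p^r$, with equality only if $P=1$. The same bound holds for every $H_i$, and $\prod\#H_i=p^{mr}$. Hence $\#H=p^r$ and $P=1$, which gives $H=H_T$.

\smallskip

{\it The case $p=3$.} We are in case (a), so $\#H=p^r$. By Lemma \ref{reduced} there is a solution $y$ which is a smooth point of $V$. Choose points of $Y_0$ and $Y_1$ above $y$ and $\phi(y)=F(y)$, and choose the lift $Y_0\ra Y_1$ to match them. The action of ${\mathcal G}=\Gal(K^a/K)$ on $Z$ and $Z^{\phi}$ lifts uniquely to $Y_0$ and $Y_1$ so as to fix these points. In this way (\ref{two}) become sequences of groups with ${\mathcal G}$-action, and ${\mathcal G}$ normalizes $\tT$.

For a finite group with ${\mathcal G}$-action, let $\kappa$ be the number of its composition factors, as a group with operators, that are not isomorphic to $\mu_p$. We have $\kappa(H)=0$. Also $\kappa(\Gamma_0)=\kappa(\Gamma_1)$, because $\Gamma_1$ is obtained from $\Gamma_0$ by transport along $\phi$, and conjugation by $\phi$ preserves $\omega$. By (\ref{two}), $\kappa(\tT[p])=0$.

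Now $\tT[p]=X_*(\tT)\otimes\mu_p$, so ${\mathcal G}$ acts on $X_*(\tT)/p$ through a $p$-group. Since $\oG$ embeds in $GL(X_*(\tT)/p)$, the group ${\mathcal G}$ acts through a $p$-group on $\oG$, and hence on $H/H_T$. But it acts on $H/H_T$ by $\omega$, which has order $p-1>1$. So $H=H_T$. \qed

\begin{lemma}\label{split}
Let $Y$ be a normal, projective, geometrically integral variety over a field $L$ of characteristic zero. Let $H'$ be a finite group of automorphisms of $Y_{L^a}$, stable under $\Gal(L^a/L)$, on which this Galois group acts by $\omega$. Suppose that over some algebraically closed extension $Y$ is toric with $H'=T[p]$. Then $T$ is defined and split over $L$, and $Y$ is a toric variety over $L$.
\end{lemma}

{\it Proof}. The toric boundary is the ramification divisor of $Y\ra Y/H'$, so its complement $U$ is defined over $L$. The character lattice of $T$ is $X^*=\cO(U_{L^a})^{\times}/(L^a)^{\times}$. The Galois group acts on $X^*$ through a finite group, and it acts trivially on $X^*/p=\Hom(H',\mu_p)$. By Minkowski it acts trivially on $X^*$. By Hilbert's Theorem 90, a basis of $X^*$ is represented by units defined over $L$. These identify $U$ with a split torus. Its translation action extends to $Y$ because it does so after a field extension. \qed

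\begin{proposition}\label{fibration}
Over $\bC$, the Albanese map $a:Z\dashrightarrow A$ is dominant, and its normalized generic fiber is a split toric variety over $\bC(A)$. In particular $Z$ is birational to $A\times\bP^s$, where $s=r-\dim A$.
\end{proposition}

{\it Proof}. By Proposition \ref{irregularity} and Lemma \ref{rc}, the map $a$ is dominant, and the closure $V_b\subset V$ of its fiber over a general point $b$ is irreducible and rationally connected. We may assume $s>0$.

For a Zariski dense set of $b$, the variety $V_b$ is again of kind (a) or (b). In case (a), take $b=a(y)$ for a general solution $y$ on $V$, with $a$ defined over $K$. Then $F$ maps the fiber through $y$ to the fiber of $a^{\phi}$ through $\phi(y)$, that is, $F(V_b)=V_b^{\phi}$. In case (b), the map induced by $f$ on $A$ has no eigenvalue $1$, so it is an isogeny for a suitable origin. Take for $b$ a general torsion point of order prime to $p$; it is periodic.

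Let $H'\subset H$ be the subgroup acting trivially on $A$. For general $b$ it is the group that Lemma \ref{kummer} attaches to $V_b$. Spread out the normalized generic fiber $Y$ and the ramification divisor $D$ of $Y\ra Y/H'$ over a dense open subset of $A$. The automorphisms preserving $D$ and the polarization form a group scheme of finite type, which we may assume smooth. By Proposition \ref{toric}, over a dense set of points its identity component is a torus of dimension $s$ with $p$-torsion $H'$. This condition is constructible, so it holds at the generic point. A torus of dimension $s$ acting faithfully on $Y$ has a dense orbit, so $Y$ is geometrically toric. Lemma \ref{split}, with $L=\bC(A)$, ends the proof. \qed

\begin{proposition}\label{canonical}
In case (a), $A$ is isomorphic over $K^a$ to the canonical lift of an ordinary abelian variety over $k$.
\end{proposition}

{\it Proof}. Write $f$ also for the endomorphism of $A$ that it induces. By the proof of Proposition \ref{irregularity}, it is a composite of $m$ isogenies whose kernels are killed by $p$. So $v=q/f$ is an endomorphism. If $\lambda$ is an eigenvalue of $f$ on $1$-forms, then $q/\lambda$ is an algebraic integer, and $|\lambda|\leq|q|$ by Lemma \ref{norm}. So $q/\lambda$ is a $p$-adic unit. As $\bar{\lambda}=q/\lambda$, exactly half of the eigenvalues of $f$ on $H^1(A)$ are $p$-adic units.

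Pass to a finite extension of $K$ over which $A$ is semistable. The endomorphism $v$ is invertible on the Lie algebra of the N\'eron model, so it is \'etale on the special fiber. Its eigenvalues have complex absolute value $\sqrt q$, so on a toric part of dimension $\tau$ it has degree $q^{\tau/2}$. Hence $\tau=0$, and $A$ has good reduction.

Decompose the $p$-divisible group of the abelian scheme into the summand on which $f$ is invertible and the summand on which $f$ is topologically nilpotent. The first has height $\dim A$. It is \'etale, because $f$ is topologically nilpotent on the Lie algebra. So the reduction is ordinary and the connected-\'etale sequence splits. By Serre--Tate theory this characterizes the canonical lift. \qed

\begin{proposition}\label{theta}
Let $A/R$ be the canonical lift of an ordinary abelian variety, and let $Y$ be a split projective toric variety over $K$. Then $A_K\times Y$ is isomorphic to an invariant variety.
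\end{proposition}

{\it Proof}. The relative Frobenius lifts to an isogeny $\Phi:A\ra A^{\phi}$ with kernel $\mu_p^{\dim A}$. An ample line bundle on the special fiber has a lift $\cM$ with an isomorphism $\Phi^*\cM^{\phi}\simeq\cM^p$ lifting the natural one \cite[Appendix]{MSr}. So $\cL=\cM^p$ is linearized under $\ker\Phi$, and $\Phi^*\cL^{\phi}\simeq\cL^p$ equivariantly. The bundle $\cL$ is very ample because $p\geq3$.

Choose an $R$-basis $x=(x_j)$ of $H^0(A,\cL)$ consisting of eigenvectors for $\ker\Phi$. Each $x_j^p$ is invariant, so $x_j^p=\Phi^*z_j$ with $z_j\in H^0(A^{\phi},\cL^{\phi})$. Reducing mod $p$ gives $z_j\equiv x_j^{\phi}$. Hence $x^{\phi}=\e z$ with $\e\equiv1$ mod $p$, that is, $\Phi^*x^{\phi}=\e x^{(p)}$. So the image of $A_K$ under $x$ is invariant for $\e$.

An embedding of $Y$ by monomials has image invariant for the identity matrix. The Segre embedding of the product is then invariant for $\e\otimes1$. \qed

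\section{Solution fields and Galois tori}

Let $y$ be a solution, $L$ a base for $y$, $V$ the smallest closed $L$-subvariety containing $y$, and $Z=Z_{y/L}$. The variety $V$ is geometrically irreducible, and $y$ is a generic point of it. Since $F(y)=\phi(y)$ lies on the $L$-variety $V^{\phi}$, we have $F(V)=V^{\phi}$. So $V_K$ is an invariant variety.

\begin{proposition}\label{torsor}
The Albanese variety of $Z$ is zero. Consequently assertions 1 and 2 of Theorem \ref{A} hold.
\end{proposition}

{\it Proof}. Let $A/L$ be the Albanese variety. Let $a$ be the map to the Albanese torsor; it is a morphism on a smooth dense open set $U\subset V$. Put $e=\deg V$. Suppose $r$ forms of degree $j$ cut out on $V$ a zero-cycle $\zeta$ supported in $U$. Let $b_j\in A(K^a)$ be the Albanese class of $j^re[y]-\zeta$. It does not depend on the forms, because they vary in an open subset of an affine space, and any morphism from such a set to $A$ is constant. Taking products of linear forms gives $b_j=j^rb_1$. Taking linear forms over $L$ shows that $b=b_1$ lies in $A(K)$.

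Pull back $r$ general linear forms by $F$. We get forms of degree $p$, whose zero-cycle on $V$ is pushed forward by $F$ to $p^r$ times a linear section of $V^{\phi}$. As $F(y)=\phi(y)$, the homomorphism $F_*:A\ra A^{\phi}$ satisfies
$$p^rF_*(b)=F_*(b_p)=p^r\phi(b).$$

Because $k$ is algebraic over ${\mathbb F}_p$, every point of $A(K)$ has a nonzero multiple in the formal group of the N\'eron model. So the logarithm is defined on $A(K)$, and its kernel is the torsion subgroup. View $\log b$ as a linear form $\beta$ on $1$-forms. The displayed equality gives $\beta(F^*\theta^{\phi})=\phi(\beta(\theta))$. By Lemma \ref{norm}, $\|\beta\|\leq|p|\cdot\|\beta\|$. So $\beta=0$ and $b$ is torsion.

Thus a multiple of $[y]$ has the same Albanese class as an $L$-rational cycle, and $a(y)$ is algebraic over $L$. Since $y$ is generic, $a$ is constant and $A=0$.

Assertion 1 now follows from Proposition \ref{toric} and Lemma \ref{split}. For assertion 2, let $t_1,\dots,t_r$ be the values at $y$ of coordinates on the open orbit. The field $L(\phi(y))=L(F(y))$ is the function field of $Z/T[p]$, which is $L(t_1^p,\dots,t_r^p)$. \qed

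\begin{proposition}\label{correspondence}
Let $L\subset E\subset L(y)$ be a $\d$-field which is algebraically closed in $L(y)$. Then $E=L(y)^{T'}$ for a unique subtorus $T'\subset T=T_{y/L}$, and $T_{y/E}=T'_E$.
\end{proposition}

{\it Proof}. We ignore closed subsets of codimension two, and we compute degrees on $Z$ and $Z^{\phi}$ with the hyperplane bundles. Then $F^*$ multiplies degrees by $p$. Let $D=\sum D_j$ be the toric boundary of $Z$, and put $B_j=F(D_j)$ and $B=\sum B_j$. (In general $B\neq D^{\phi}$.) Since $F$ is the quotient by $T[p]$, we have
$$F^*B_j=pD_j,\qquad \deg B_j=\deg D_j,\qquad F^*\Omega_{Z^{\phi}}(\log B)=\Omega_Z(\log D).$$

Let $\cN\subset\Omega_Z$ be the saturated subsheaf generically spanned by $dE$. Let $\cN_D$ be its saturation in $\Omega_Z(\log D)$, and let $\cN_B$ be the saturation of $\cN^{\phi}$ in $\Omega_{Z^{\phi}}(\log B)$. The map $F$ is dominant and $\phi(E)\subset E$, so $E$ is algebraic over the compositum $L\phi(E)$. Hence $F^*\cN^{\phi}$ and $\cN$ agree generically, and $F^*\cN_B=\cN_D$. Therefore
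$$\deg\cN_D=p\deg\cN_B.$$
It also follows that the residue along $D_j$ is nonzero on $\cN_D$ exactly when the residue along $B_j$ is nonzero on $\cN_B$. If $J$ is the set of such indices $j$, then
$$\deg\cN_D=\deg\cN+\sum_{j\in J}\deg D_j=\deg\cN^{\phi}+\sum_{j\in J}\deg B_j=\deg\cN_B.$$
So $\deg\cN_D=0$.

Now $\Omega_Z(\log D)$ is the trivial bundle with fiber $({\rm Lie}\,T)^*$. The Pl\"ucker coordinates of $\cN_D$ are sections of a rank one sheaf of degree zero, so their ratios are constant. Hence $\cN_D$ is the annihilator of a subspace ${\mathfrak t}'\subset{\rm Lie}\,T$. As $E$ is algebraically closed in $L(y)$, it is the field of all functions killed by ${\mathfrak t}'$. The stabilizer in $T$ of a rational function is an algebraic subgroup. So $E=L(y)^{T'}$, where $T'$ is the smallest subtorus whose Lie algebra contains ${\mathfrak t}'$. A subtorus is determined by its invariant monomials, which gives uniqueness.

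Finally, $Z_{y/E}$ is the normalized closure of the generic $T'$-orbit, so it is toric under $T'_E$. The map $F$ is invariant under $T'[p]$, and by Lemma \ref{kummer} it has degree $p^{\dim T'}$ on this variety. So it is the quotient by $T'[p]$, and $T_{y/E}=T'_E$. \qed

\begin{proposition}\label{compare}
Assertion 2 of Theorem \ref{B} holds.
\end{proposition}

{\it Proof}. By definition, $G_{u/\cO}$ acts faithfully on $L_0(u)$ by $L_0$-automorphisms of the form $u\mapsto uc$, with $c\in GL_n(\cO)$, which commute with $\phi$. A subgroup of finite index fixes $L$. It acts on $V$ linearly, hence it acts on $Z$. It preserves the subfield $L(\phi(u))$, hence the ramification divisor $D$. A smaller subgroup of finite index preserves each component of $D$. This subgroup multiplies each $t_i$ by an element of $L^{\times}$, so it lies in $T(L)$. \qed

\begin{proposition}\label{inverse}
Assertion 3 of Theorem \ref{A} holds.
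\end{proposition}

{\it Proof}. Embed the given toric variety by monomials $t^{m_0},\dots,t^{m_N}$ in $r$ variables. By \cite[Lemma 3.11]{BD} there are $\tau_1,\dots,\tau_r\in1+pR$ such that all the $\phi^i(\tau_j)$, $i\geq0$, are algebraically independent over $\bQ$. Put $\eta_j=\phi(\tau_j)/\tau_j^p$, and let $L$ be the field generated by all the $\phi^i(\eta_j)$, $i\geq0$.

For each $l$, the $\tau_j$ and the $\phi^i(\eta_j)$ with $i<l$ generate the same field as the $\phi^i(\tau_j)$ with $i\leq l$. So $\tau_1,\dots,\tau_r$ are algebraically independent over $L$. The point $y=(\tau^{m_0}:\dots:\tau^{m_N})$ is a solution for $\e={\rm diag}(\eta^{m_0},\dots,\eta^{m_N})$, the field $L$ is a base for it, and $Z_{y/L}$ is the given variety. \qed

\begin{thebibliography}{99}

\bibitem{Ac} P. Achinger, {\it A characterization of toric varieties in characteristic $p$}, Int. Math. Res. Not. (2015); arXiv:1303.5905.

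\bibitem{ADHL} I. Arzhantsev, U. Derenthal, J. Hausen, A. Laface, {\it Cox Rings}, Cambridge Univ. Press, 2015.

\bibitem{AIM} L. Avramov, S. Iyengar, C. Miller, {\it Homology over local homomorphisms}, Amer. J. Math. 128 (2006).

\bibitem{Bi} C. Birkar, {\it Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. 193 (2021).

\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, {\it Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem{Bu} A. Buium, {\it Transcendental numbers as solutions to arithmetic differential equations}, arXiv:1408.6188.

\bibitem{BD} A. Buium, T. Dupuy, {\it Arithmetic differential equations on $GL_n$, III: Galois groups}, arXiv:1308.0747.

\bibitem{SGA} M. Demazure, A. Grothendieck, {\it Sch\'emas en groupes (SGA 3), II}, Lecture Notes in Math. 152, Springer, 1970.

\bibitem{ES} S. Ejiri, A. Sannai, {\it A characterization of ordinary abelian varieties by the Frobenius push-forward of the structure sheaf II}, arXiv:1702.04209.

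\bibitem{GKP} D. Greb, S. Kebekus, T. Peternell, {\it \'Etale fundamental groups of Kawamata log terminal spaces, flat sheaves, and quotients of Abelian varieties}, Duke Math. J. 165 (2016).

\bibitem{Gr} M. Greenberg, {\it Rational points in Henselian discrete valuation rings}, Publ. Math. IH\'ES 31 (1966).

\bibitem{In} P. Ingram, {\it Minimally critical endomorphisms of $\bP^N$}, arXiv:2006.12869.

\bibitem{JL} Z. Jiang, Y. Luo, {\it Varieties admitting polarized Galois endomorphisms}, arXiv:2610.05248.

\bibitem{Ko} E. Kolchin, {\it Differential Algebra and Algebraic Groups}, Academic Press, 1973.

\bibitem{Mc} P. McDonald, {\it Multiplier ideals and klt singularities via (derived) splittings}, arXiv:2307.07906.

\bibitem{MSc} A. Medvedev, T. Scanlon, {\it Invariant varieties for polynomial dynamical systems}, Ann. of Math. 179 (2014).

\bibitem{MSr} V. Mehta, V. Srinivas, {\it Varieties in positive characteristic with trivial tangent bundle}, with an appendix by M. Nori and V. Srinivas, Compositio Math. 64 (1987).

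\bibitem{NZ} N. Nakayama, D.-Q. Zhang, {\it Polarized endomorphisms of complex normal varieties}, Math. Ann. 346 (2010); arXiv:0908.1688.

\bibitem{Pa} F. Pakovich, {\it Invariant curves for endomorphisms of $\bP^1\times\bP^1$}, Math. Ann. 385 (2023).

\bibitem{PS} Yu. Prokhorov, C. Shramov, {\it Jordan property for Cremona groups}, Amer. J. Math. 138 (2016).

\bibitem{Se} J.-P. Serre, {\it Bounds for the orders of the finite subgroups of $G(k)$}, in: Group Representation Theory, EPFL Press, 2007.

\bibitem{Sm} L. Smith, {\it On the invariant theory of finite pseudo reflection groups}, Arch. Math. 44 (1985).

\bibitem{Xi} J. Xie, {\it Algebraic dynamics of the lifts of Frobenius}, Algebra Number Theory 12 (2018).

\end{thebibliography}
\end{document}
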